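\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Hardy-Sobolev-Maz'ya inequalities with two sharp constants]{Hardy-Sobolev-Maz'ya inequalities on half spaces with two sharp constants in all dimensions and for Hardy terms of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Yang proved that the $k$-th order Hardy-Sobolev-Maz'ya inequality on the half space of dimension $n=2k+1$ holds with the best Hardy constant and the best Sobolev constant simultaneously. We prove an inequality with both best constants for every $n>2k$ and for each of the Hardy terms $\int|\nabla^{k-j}u|^2x_1^{-2j}dx$, $1\le j\le k$ (see Theorem \ref{main}). The Hardy term enters linearly if $n<2k+2j$, with a logarithmic factor if $n=2k+2j$, and with the power $\frac{n-2k}{2j}$ if $n>2k+2j$. We show that this dependence is optimal and find the exact asymptotics of the least Sobolev deficit (see Theorem \ref{opt}). Finally, we characterize by one explicit integral all nonnegative spectral multipliers that can be subtracted from the GJMS operator on the hyperbolic space without lowering the Sobolev constant (see Theorem \ref{crit}).
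\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an integer with $1\le k<\frac n2$ and let $q=\frac{2n}{n-2k}$. The sharp Sobolev inequality of order $k$ is (see \cite{lie,ct})
\begin{equation}\label{sob}
E(u):=\int_{\R^n}|\nabla^ku|^2dx\ge S_{n,k}\|u\|_q^2,\qquad
S_{n,k}=\frac{\Gamma(\frac n2+k)}{\Gamma(\frac n2-k)}|\mathbb S^n|^{2k/n}.
\end{equation}
Here $\nabla^mu$ is the full tensor of derivatives of order $m$, and $u$ belongs to the completion $\dot H^k(\R^n)$ of $C_0^\infty(\R^n)$ with respect to $E$. On the half space $\R^n_+=\{x_1>0\}$ there are $k$ Hardy terms with the same scaling as $E$, namely
\[
\cH_j(u)=\Lambda_j\int_{\R^n_+}\frac{|\nabla^{k-j}u|^2}{x_1^{2j}}dx,\qquad
\Lambda_j=\prod_{l=1}^j\frac{(2l-1)^2}{4},\qquad 1\le j\le k.
\]
The weighted Hardy inequality in the variable $x_1$ gives
\begin{equation}\label{chain}
E(u)\ge\cH_1(u)\ge\cH_2(u)\ge\dots\ge\cH_k(u),\qquad u\in C_0^\infty(\R^n_+).
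\end{equation}
Since $\sup\cH_k/E=1$, each $\Lambda_j$ is the best Hardy constant (see \cite{ow}, and \cite{bt} for $k=2$).

The Hardy-Sobolev-Maz'ya inequality combines \eqref{sob} with the smallest of these terms:
\begin{equation}\label{hsm}
E(u)-\cH_k(u)\ge C_{n,k}\|u\|_q^2,\qquad u\in C_0^\infty(\R^n_+).
\end{equation}
Positivity of the best constant $C_{n,k}$ is due to Maz'ya \cite{maz} for $k=1$ and to Lu and Yang \cite{ly1} for $k\ge2$. The next theorem was obtained by Benguria, Frank and Loss \cite{bfl} for $k=1$, by Lu and Yang \cite{ly1} for $k=2$, by Hong \cite{hong} for $k=3$, and by Lu and Yang \cite{ly2} in general.

\begin{theorem}\label{LY}
If $n=2k+1$, then $E(u)-\cH_k(u)\ge S_{n,k}\|u\|_q^2$ for all $u\in C_0^\infty(\R^n_+)$.
\end{theorem}

An extension to real orders in $[\frac{n-1}2,\frac n2)$ is given in \cite{ly3}, and extremal functions are studied in \cite{tt,lt,cc}. In high dimensions there is an obstruction, found by Hebey \cite{heb} for $k=1$ and by Lu and Yang \cite{ly2} for $k\ge2$.

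\begin{theorem}\label{obst}
If $n\ge4k$ and $E(u)-\lambda\cH_k(u)\ge S_{n,k}\|u\|_q^2$ for all $u\in C_0^\infty(\R^n_+)$, then $\lambda\le0$.
\end{theorem}

We show that this obstruction concerns only the linear dependence on the Hardy term. Both best constants can be kept in every dimension and for every term of \eqref{chain}. For $\theta>0$ and $0<h\le1$ put
\[
\Phi_\theta(h)=\begin{cases}
h,&\theta<1,\\[1mm]
\dfrac{h}{1+\log(1/h)},&\theta=1,\\[3mm]
h^\theta,&\theta>1,
\end{cases}
\]
and $\Phi_\theta(0)=0$. This function is increasing and convex, and $\Phi_\theta(1)=1$. Our first main result is the following.

\begin{theorem}\label{main}
Let $1\le j\le k<\frac n2$ and $\theta=\frac{n-2k}{2j}$. Every $u\in C_0^\infty(\R^n_+)$ with $\int|\nabla^ku|^2dx=1$ satisfies
\begin{equation}\label{mainineq}
S_{n,k}\left(\int_{\R^n_+}|u|^{\frac{2n}{n-2k}}dx\right)^{\frac{n-2k}n}
+\Phi_\theta\left(\Lambda_j\int_{\R^n_+}\frac{|\nabla^{k-j}u|^2}{x_1^{2j}}dx\right)\le1.
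\end{equation}
More precisely, there is $W\in\dot H^k(\R^n)$ such that
\begin{equation}\label{major}
W\ge|u|\quad\text{and}\quad E(W)\le1-\Phi_\theta(\cH_j(u)).
\end{equation}
\end{theorem}

In the dimension $n=2k+1$ of Theorem \ref{LY}, this replaces the smallest term of \eqref{chain} by the largest one:
\[
\int_{\R^n_+}|\nabla^ku|^2dx-\frac14\int_{\R^n_+}\frac{|\nabla^{k-1}u|^2}{x_1^2}dx\ge S_{n,k}\|u\|_{2n}^2 .
\]
In the dimensions of Theorem \ref{obst} the result appears to be new even for $k=1$. For $n\ge5$ it then reads
\[
\int_{\R^n_+}|\nabla u|^2dx-S_{n,1}\|u\|^2_{\frac{2n}{n-2}}\ge
\left(\frac14\int_{\R^n_+}\frac{u^2}{x_1^2}dx\right)^{\frac{n-2}2}
\left(\int_{\R^n_+}|\nabla u|^2dx\right)^{-\frac{n-4}2}.
\]
By \eqref{major}, the same gain is available in any inequality $N(u)\le E(u)$ on $\dot H^k(\R^n)$ whose left side increases with $|u|$. The sharp Rellich and Hardy-Sobolev inequalities with an arbitrary pole are examples.

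The second result shows that \eqref{mainineq} is optimal. Let $X$ be the closure of $C_0^\infty(\R^n_+)$ in $\dot H^k(\R^n)$; the inequalities \eqref{chain} and \eqref{mainineq} extend to $X$ by density. For $0<h<1$ define the least Sobolev deficit
\[
\Psi(h)=\inf\left\{1-S_{n,k}\|u\|_q^2:\ u\in X,\ E(u)=1,\ \cH_j(u)\ge h\right\}.
\]
We also write
\[
U(x)=(1+|x|^2)^{k-\frac n2},\qquad A_l=\int_{\R^n}|\nabla^{k-l}U|^2dx,\qquad
\gamma=\frac{4^k\pi^{n/2}\Gamma(k)}{\Gamma(\frac n2-k)}.
\]

\begin{theorem}\label{opt}
Let $j,k,n,\theta$ be as in Theorem \ref{main}. Then $\Phi_\theta(h)\le\Psi(h)\le h$. In particular, $\Psi(h)=h$ if $\theta<1$. If $\theta\ge1$, then
\[
\lim_{h\to0}\frac{\Psi(h)}{\Phi_\theta(h)}=c^*:=
\begin{cases}
\dfrac{\Gamma(n/2)^2}{\Lambda_j\Gamma(k)^2},&\theta=1,\\[4mm]
\dfrac{\gamma}{2^{n-2k}}\dbinom{\frac n2-1}{k-1}\dfrac{A_0^{\theta-1}}{(\Lambda_jA_j)^\theta},&\theta>1.
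\end{cases}
\]
\end{theorem}

Thus neither term of \eqref{mainineq} can be multiplied by a number greater than $1$, and the order of $\Phi_\theta$ at the origin cannot be improved. We do not determine $\Psi(h)$ for fixed $h$ when $\theta\ge1$. The two theorems give a complete list of the linear inequalities.

\begin{corollary}\label{lin}
Let $1\le k<\frac n2$ and $\lambda_1,\dots,\lambda_k\ge0$. The inequality
\[
\int_{\R^n_+}|\nabla^ku|^2dx-\sum_{j=1}^k\lambda_j\int_{\R^n_+}\frac{|\nabla^{k-j}u|^2}{x_1^{2j}}dx\ge S_{n,k}\|u\|_q^2
\]
holds for all $u\in C_0^\infty(\R^n_+)$ if and only if $\sum_j\lambda_j/\Lambda_j\le1$ and $\lambda_j=0$ whenever $n\ge2k+2j$.
\end{corollary}

\begin{remark}
For $2k+2\le n<4k$ the corollary disagrees with the strict inequality $C_{n,k}<S_{n,k}$, which is asserted in \cite[Remark 1.8]{ly2} and used in \cite{lt,cc}. (We follow the numbering of the 2019 arXiv version of \cite{ly2}.) The discrepancy comes from a normalization. In the proofs of Lemmas 5.3 and 5.4 there, the numerator $2$ of $(2/(\varepsilon+|x|^2))^{(n-2k)/2}$ is replaced by $1$ in the leading terms but not in the others. Once it is restored, the factor $2^{(n+2k)/2}$ disappears from the denominator in \cite[Theorem 1.7(2)]{ly2}. For $n=6$ and $k=2$, for instance, that test function then gives $\lambda_2\le8$ rather than $\lambda_2\le\frac14$, which is compatible with $\Lambda_2=\frac9{16}$. Theorems \ref{LY} and \ref{obst} are not affected.
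\end{remark}

The proofs take place on the hyperbolic space $\HH^n$. Set
\[
D=\sqrt{-\Delta_{\HH}-\tfrac{(n-1)^2}4},\qquad
p_j(\tau)=\prod_{l=1}^j\left(1+\frac{\tau^2}{(l-\frac12)^2}\right),
\]
so that the GJMS operator of order $2k$ is $P_k=\Lambda_kp_k(D)$. We denote by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\HH^n,dV)$ and define
\begin{equation}\label{nu}
\nu_{n,k}(\tau)=(n-2k)\frac{\Gamma(k)^2}{\Gamma(\frac n2)^2}\,
\frac{|\Gamma(\frac{n-1}2+i\tau)|^2}{|\Gamma(k+\frac12+i\tau)|^2}\,\tau\tanh\pi\tau .
\end{equation}
The last main result says exactly which nonnegative functions of $D$ can be removed from $P_k$.

\begin{theorem}\label{crit}
Let $1\le k<\frac n2$, let $w:[0,\infty)\to[0,1]$ be a Borel function, and put $Q_w(v)=\langle(1-w(D))P_kv,v\rangle$. The following are equivalent.

(1) $Q_w(v)\ge S_{n,k}\|v\|^2_{L^q(dV)}$ for all $v\in C_0^\infty(\HH^n)$.

(2) $\displaystyle\int_0^\infty\frac{w(\tau)}{1-w(\tau)}\,\nu_{n,k}(\tau)\,d\tau\le1$.

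(3) For each $u\in C_0^\infty(\R^n_+)$ there is $W\in\dot H^k(\R^n)$ with $W\ge|u|$ and $E(W)\le Q_w(x_1^{n/2-k}u)$.
\end{theorem}

The idea of bounding a Green's function by the Riesz kernel and then applying the sharp Hardy-Littlewood-Sobolev inequality comes from \cite{bfl} and \cite{ly1,ly2}. We obtain this bound from positive definiteness, without computing the perturbed Green's function. Condition (2) is a sign condition on the regular part of that function, of the kind familiar from the Brezis-Nirenberg problem \cite{bn,dr}. The threshold $n=2k+2j$ is known to occur for unweighted lower order terms on bounded domains (see \cite{gg,mn}), and the limit in Theorem \ref{opt} is analogous to the energy asymptotics in \cite{fkk}.

The paper is organized as follows. Section 2 collects preliminaries. In Section 3 we estimate Green's functions and prove Theorem \ref{crit}. In Section 4 we dominate $\cH_j$ by a function of $D$. Theorem \ref{main} is proved in Section 5, and Theorem \ref{opt} and Corollary \ref{lin} in Section 6.

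\section{Notations and preliminaries}

Throughout, $\alpha=n-2k$, $q'=\frac{2n}{n+2k}$, $S=S_{n,k}$, and $(a)_l$ is the rising factorial. Functions are real valued, except for Fourier transforms. We write $a\sim b$ if $a/b\to1$.

\subsection{Sharp inequalities on $\R^n$}
The fundamental solution of $(-\Delta)^k$ is $\gamma^{-1}|x|^{-\alpha}$. For $f\in L^{q'}(\R^n)$ put
\[
\cI(f)=\frac1\gamma\iint\frac{f(x)f(y)}{|x-y|^\alpha}dxdy=\sup_{E(W)\le1}\left(\int Wf\,dx\right)^2 .
\]
Then $\cI(f)\le S^{-1}\|f\|_{q'}^2$ by \eqref{sob}. The function $F=(-\Delta)^kU$ is a positive multiple of $U^{q-1}$, and (see \cite{lie})
\begin{equation}\label{bubble}
A_0=S\|U\|_q^2=S^{-1}\|F\|_{q'}^2=\cI(F),\qquad\int_{\R^n}F\,dx=\gamma .
\end{equation}
In Section 6 we use the stability theorem of Chen, Frank and Weth \cite{cfw}: there is $C=C(n,k)$ such that, for all $u\in\dot H^k(\R^n)$,
\begin{equation}\label{cfw}
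\inf_{c\in\R,\ a\in\R^n,\ \varepsilon>0}E\left(u-c\,\varepsilon^{-\alpha/2}U\big(\tfrac{\cdot-a}{\varepsilon}\big)\right)\le C\left(E(u)-S\|u\|_q^2\right).
\end{equation}

\subsection{The half space and ball models}
The hyperbolic metric is $\omega^{-2}|dx|^2$, where $\omega=x_1$ on $\R^n_+$ and $\omega=\frac{1-|x|^2}2$ on the unit ball. In both models (see \cite{liu,ly1})
\begin{equation}\label{conf}
P_k=\omega^{k+\frac n2}(-\Delta)^k\omega^{k-\frac n2}.
\end{equation}
With functions $u,f$ on $\R^n_+$ we always associate
\[
v=x_1^{\frac n2-k}u,\qquad g=x_1^{\frac n2+k}f .
\]
Then $E(u)=\langle P_kv,v\rangle$, $\int uf\,dx=\langle v,g\rangle$, $\|u\|_q=\|v\|_{L^q(dV)}$ and $\|f\|_{q'}=\|g\|_{L^{q'}(dV)}$. Since $\HH^n$ is complete, $P_k$ is essentially self-adjoint on $C_0^\infty$, and $u\mapsto v$ identifies $X$ with its form domain.

The distance $\rho=\rho(x,y)$ satisfies $2\sinh\frac\rho2=|x-y|/\sqrt{x_1y_1}$. For a function $K$ of $\rho$ we write
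\[
K[g]=\iint K(\rho(x,y))g(x)g(y)\,dV_xdV_y .
\]
In particular,
\begin{equation}\label{riesz}
I[g]=\cI(f),\qquad\text{where }I(\rho)=\gamma^{-1}\left(2\sinh\tfrac\rho2\right)^{-\alpha}.
\end{equation}

\subsection{The spherical transform}
We refer to \cite{he} for the following facts. The spherical functions
\[
\varphi_\tau(\rho)={}_2F_1\left(\tfrac{n-1}2+i\tau,\tfrac{n-1}2-i\tau;\tfrac n2;-\sinh^2\tfrac\rho2\right),\qquad\tau\ge0,
\]
satisfy $|\varphi_\tau|\le\varphi_0\le1$. The Plancherel measure is
\[
d\mu(\tau)=c_n\frac{|\Gamma(\frac{n-1}2+i\tau)|^2}{|\Gamma(i\tau)|^2}d\tau,\qquad
c_n=\frac{|\mathbb S^{n-1}|}{(2\pi)^n}=\frac2{(4\pi)^{n/2}\Gamma(\frac n2)}.
\]
If $b\ge0$ is bounded and $\mu$-integrable, then $b(D)$ has the continuous kernel $K_b=\int_0^\infty b(\tau)\varphi_\tau\,d\mu(\tau)$. Hence
\begin{equation}\label{posdef}
|K_b(\rho)|\le K_b(0)\varphi_0(\rho),\qquad K_b(0)=\int_0^\infty b\,d\mu .
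\end{equation}

\section{Green's function estimates and proof of Theorem \ref{crit}}

We first write Boggio's formula \cite{bo} in a convenient form; other expressions are given in \cite{ly2}. Set
\[
R(\rho)=\frac1{2^\alpha\gamma}\sum_{l=0}^{k-1}\frac{(\alpha/2)_l}{l!}\left(\cosh\frac\rho2\right)^{-\alpha-2l}.
\]

\begin{lemma}\label{green}
The kernel of $P_k^{-1}$ is $I-R$. Moreover,
\begin{equation}\label{Rbound}
R(0)\varphi_0(\rho)\le R(\rho)<I(\rho),\qquad\rho>0,
\end{equation}
and
\begin{equation}\label{R0}
R(0)=\frac1{2^\alpha\gamma}\binom{\frac n2-1}{k-1}=\frac{c_n\Gamma(\frac n2)^2}{\alpha\Gamma(k)^2},\qquad
\frac{d\mu(\tau)}{\Lambda_kp_k(\tau)}=R(0)\,\nu_{n,k}(\tau)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The binomial series of $(\cosh^2\frac\rho2-1)^{-\alpha/2}$ shows that $I$ is given by the sum defining $R$, extended over all $l\ge0$. Thus $G=I-R$ is positive, and $G=O(e^{-n\rho/2})$ at infinity. In the ball model $\cosh^{-2}\frac{\rho(x,0)}2=1-|x|^2$, so that
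\[
G=2^{-\alpha/2}\omega^{\alpha/2}\gamma^{-1}\left(|x|^{-\alpha}-\sum_{l=0}^{k-1}\frac{(\alpha/2)_l}{l!}(1-|x|^2)^l\right).
\]
The polynomial is annihilated by $(-\Delta)^k$. By \eqref{conf}, $P_kG$ is $2^{-n}$ times the Euclidean Dirac mass at $0$, which is the Dirac mass with respect to $dV$. For $g\in C_0^\infty$, the convolution $G*g$ therefore solves $P_k(G*g)=g$. It lies in $L^2(dV)$ by the decay of $G$, so it equals $P_k^{-1}g$.

Since $\alpha+2l\le n-2$ for $l\le k-1$, we have $R(\rho)\ge R(0)(\cosh\frac\rho2)^{2-n}$. On the other hand, Euler's transformation and Euler's integral for ${}_2F_1$ give
\[
\varphi_0(\rho)=\left(\cosh\tfrac\rho2\right)^{2-n}{}_2F_1\left(\tfrac12,\tfrac12;\tfrac n2;-\sinh^2\tfrac\rho2\right)\le\left(\cosh\tfrac\rho2\right)^{2-n}.
\]
This proves \eqref{Rbound}. Finally, \eqref{R0} follows from $\sum_{l<k}(a)_l/l!=\binom{a+k-1}{k-1}$ and
\[
\Lambda_kp_k(\tau)=\frac{|\Gamma(k+\frac12+i\tau)|^2}{|\Gamma(\frac12+i\tau)|^2},\qquad
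\frac{|\Gamma(\frac12+i\tau)|^2}{|\Gamma(i\tau)|^2}=\tau\tanh\pi\tau .\qedhere
\]
\end{proof}

Let $e_1=(1,0,\dots,0)$. Fix $\chi\in C_0^\infty(\R^n_+)$ with $0\le\chi\le1$ and $\chi=1$ near $e_1$, and put
\[
U_\varepsilon=\varepsilon^{-\alpha/2}U\big(\tfrac{\cdot-e_1}\varepsilon\big),\qquad F_\varepsilon=(-\Delta)^kU_\varepsilon,\qquad
f_\varepsilon=\chi F_\varepsilon,\qquad g_\varepsilon=x_1^{\frac n2+k}f_\varepsilon .
\]

\begin{lemma}\label{test}
We have $\|f_\varepsilon\|^2_{q'}\le SA_0$. As $\varepsilon\to0$, $E((1-\chi)U_\varepsilon)=O(\varepsilon^\alpha)$, and for each continuous $K$,
\[
\langle P_k^{-1}g_\varepsilon,g_\varepsilon\rangle+K[g_\varepsilon]=A_0+\big(K(0)-R(0)+o(1)\big)\gamma^2\varepsilon^\alpha .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bubble}, and the second from the bounds $|\nabla^lU_\varepsilon|\le C\varepsilon^{\alpha/2}|x-e_1|^{-\alpha-l}$. Next,
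\[
A_0\ge\cI(f_\varepsilon)\ge A_0-2\int(1-\chi)F_\varepsilon U_\varepsilon\,dx=A_0-O(\varepsilon^n).
\]
The measures $\varepsilon^{-\alpha/2}g_\varepsilon dV$ are supported in a fixed compact set and converge weakly to $\gamma\delta_{e_1}$. Hence $(K-R)[g_\varepsilon]=(K(0)-R(0)+o(1))\gamma^2\varepsilon^\alpha$. Now apply Lemma \ref{green} and \eqref{riesz}.
\end{proof}

\textbf{Proof of Theorem \ref{crit}.}
If $\sup w<1$, the function $b=\frac{w}{(1-w)\Lambda_kp_k}$ is bounded and nonnegative. By \eqref{R0},
\begin{equation}\label{inverse}
\big((1-w(D))P_k\big)^{-1}=P_k^{-1}+b(D),\qquad
\int_0^\infty b\,d\mu=R(0)\int_0^\infty\frac{w}{1-w}\nu_{n,k}\,d\tau .
\end{equation}

(2)$\Rightarrow$(3). Suppose first that $\sup w<1$. By \eqref{posdef}, \eqref{inverse} and \eqref{Rbound} we have $|K_b|\le R(0)\varphi_0\le R$. Since $I-R>0$, the kernel of $((1-w(D))P_k)^{-1}$ satisfies
\[
|I-R+K_b|\le I .
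\]
The Cauchy-Schwarz inequality and \eqref{riesz} yield, for $u,f\in C_0^\infty(\R^n_+)$,
\begin{equation}\label{dual}
\left(\int uf\,dx\right)^2\le Q_w(v)\,(I-R+K_b)[g]\le Q_w(v)\,\cI(|f|).
\end{equation}
The inequality between the outer terms extends to $f\in L^{q'}(\R^n_+)$ by density. It extends to general $w$ if we apply it to $\eta w$ and let $\eta\uparrow1$.

Now consider the convex set
\[
\mathcal C=\{W-\phi:\ W\in\dot H^k(\R^n),\ E(W)\le Q_w(v),\ 0\le\phi\in L^q(\R^n)\}.
\]
It is closed in $L^q(\R^n)$, being the sum of a weakly compact set and a weakly closed set. If $|u|\notin\mathcal C$, there is $f\in L^{q'}(\R^n)$ with $\int|u|f\,dx>\sup_{\psi\in\mathcal C}\int\psi f\,dx$. This forces $f\ge0$ and $(\int|u|f\,dx)^2>Q_w(v)\cI(f)$, which contradicts \eqref{dual} for $f\operatorname{sgn}u$. Hence $|u|\in\mathcal C$, and (3) holds.

(3)$\Rightarrow$(1). Apply \eqref{sob} to $W$.

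(1)$\Rightarrow$(2). Statement (1) persists when $w$ is decreased. By monotone convergence we may thus assume that $\sup w<1$ and that $w$ has compact support. The function $v_\varepsilon=((1-w(D))P_k)^{-1}g_\varepsilon$ lies in the domain of $P_k$, so (1) applies to it by density. By H\"older's inequality and Lemma \ref{test}, the number $N_\varepsilon=Q_w(v_\varepsilon)=\langle v_\varepsilon,g_\varepsilon\rangle$ satisfies
\[
N_\varepsilon^2\le SA_0\|v_\varepsilon\|^2_{L^q(dV)}\le A_0N_\varepsilon .
\]
The same lemma gives $N_\varepsilon=A_0+(K_b(0)-R(0)+o(1))\gamma^2\varepsilon^\alpha$. Therefore $K_b(0)\le R(0)$, and this is (2) by \eqref{inverse}. \qed

\section{Comparison of the Hardy terms with spectral multipliers}

In general the form $\cH_j$ is not invariant under the isometries of $\HH^n$. In this section we dominate it by a form that is invariant. For $m\ge0$ and an even polynomial $c$, let
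\[
\phi_m^a(s)=(a+s)_m(a-s)_m,\qquad(\mathcal Dc)(s)=\frac{c(s-1)-c(s+1)}{4s}.
\]

\begin{lemma}\label{diff}
If $a\ge\frac12$ and $0\le l\le m$, then $\frac1{l!}\mathcal D^l\phi^a_m\ge\binom ml\phi^a_{m-l}$ on the imaginary axis.
\end{lemma}

\begin{proof}
We have $\mathcal D\phi_0^a=0$ and $\mathcal D\phi_1^a=1$. For $m\ge2$,
\[
\phi_m^a(s-1)=\phi_{m-2}^{a+1}(s)\,(s+a-1)(s+a)(s-a-m+1)(s-a-m).
\]
The odd part of the quartic factor is $2ms\,(a^2-s^2+(m-1)(a-\frac12))$. Since $\phi_m^a(s+1)=\phi_m^a(-s-1)$, we get
\[
\mathcal D\phi_m^a=m\,\phi_{m-1}^a+m(m-1)\left(a-\tfrac12\right)\phi_{m-2}^{a+1}.
\]
By induction on $l$, the difference $\mathcal D^l\phi_m^a-\frac{m!}{(m-l)!}\phi^a_{m-l}$ is a linear combination, with nonnegative coefficients, of polynomials $\phi_r^{b}$ with $b\ge a$. These satisfy $\phi_r^b(it)=|(b+it)_r|^2\ge0$ for real $t$.
\end{proof}

\begin{lemma}\label{comp}
For $1\le j\le k$ and $u\in C_0^\infty(\R^n_+)$,
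\[
\cH_j(u)\le\langle p_j(D)^{-1}P_kv,v\rangle .
\]
\end{lemma}

\begin{proof}
Put $m=k-j$ and $a=j+\frac12$. Then $p_j(D)^{-1}P_k=\Lambda_jT$ with $T=\prod_{l=0}^{m-1}(D^2+(a+l)^2)$.

Write $x=x_1$ and $\vartheta=x\partial_x$. Let $\hat u(x,\xi)$ be the unitary Fourier transform of $u$ in $x_2,\dots,x_n$, and set $\psi=x^{\frac12-k}\hat u$. The map $v\mapsto\psi$ is an isometry from $L^2(dV)$ to $L^2(\frac{dx}xd\xi)$, and it transforms $D^2$ into $-\vartheta^2+|\xi|^2x^2$. Using $\vartheta x=x(\vartheta+1)$, we can write $T$ in a unique way as
\[
T=\sum_{l=0}^m|\xi|^{2l}\,x^lc_l(\vartheta)x^l
\]
with polynomials $c_l$, where $c_0=\phi_m^a$. The coefficient of $|\xi|^{2l}$ in the identity $[-\vartheta^2+|\xi|^2x^2,T]=0$ gives
\[
-4ls\,c_l(s)+c_{l-1}(s-1)-c_{l-1}(s+1)=0 .
\]
Hence $c_l=\frac1{l!}\mathcal D^l\phi_m^a$. The operator $\vartheta$ is skew-adjoint on $L^2(\frac{dx}x)$, so Lemma \ref{diff} implies
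\[
\langle Tv,v\rangle\ge\sum_{l=0}^m\binom ml\iint|\xi|^{2l}\left|(\vartheta+a)_{m-l}(x^l\psi)\right|^2\frac{dx}xd\xi .
\]
Since $\hat u=x^{j+(m-l)-\frac12}(x^l\psi)$, we have $\partial_x^{m-l}\hat u=x^{j-\frac12}(\vartheta+a)_{m-l}(x^l\psi)$. The right side above is therefore equal to
\[
\sum_{l=0}^m\binom ml\iint|\xi|^{2l}\frac{|\partial_x^{m-l}\hat u|^2}{x^{2j}}dxd\xi=\int_{\R^n_+}\frac{|\nabla^mu|^2}{x_1^{2j}}dx .\qedhere
\]
\end{proof}

\section{Estimates of the spectral integral: Proof of Theorem \ref{main}}

Fix $0<h\le1$. Let $\ell(t)=\Phi_\theta(h)+\Phi_\theta'(h)(t-h)$ be the tangent line of $\Phi_\theta$ at $h$, and set
\begin{equation}\label{w}
w(\tau)=\max\{\ell(1/p_j(\tau)),0\}.
\end{equation}
By convexity, $0\le w\le\Phi_\theta(1/p_j)\le1$. We shall prove that
\begin{equation}\label{goal}
J:=\int_0^\infty\frac w{1-w}\,\nu_{n,k}\,d\tau\le1 .
\end{equation}
By \eqref{nu},
\begin{equation}\label{mono}
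\frac{\nu_{n+2,k+1}(\tau)}{\nu_{n,k}(\tau)}=\frac{4k^2}{n^2}\cdot\frac{\tau^2+\frac{(n-1)^2}4}{\tau^2+(k+\frac12)^2}<1,
\end{equation}
because this quotient is monotone in $\tau$ and is less than $1$ at both $0$ and $\infty$. Thus $\nu_{n,k}$ decreases in $k$ when $\alpha$ is fixed. We also record that
\begin{equation}\label{low}
\begin{gathered}
\nu_{3,1}=\frac4\pi\,\frac{\tau^2}{\tau^2+\frac14},\qquad\nu_{4,1}=2\tau\tanh\pi\tau,\qquad
\nu_{5,1}=\frac{16}{3\pi}\,\frac{\tau^2(\tau^2+1)}{\tau^2+\frac14},\\
\nu_{6,1}=\left(\tau^2+\tfrac94\right)\tau\tanh\pi\tau,\qquad\nu_{6,2}=\tfrac12\tau\tanh\pi\tau .
\end{gathered}
\end{equation}
We treat $\theta<1$ and $\theta\ge1$ separately.

\subsection{Case I: $n<2k+2j$}

\begin{lemma}\label{caseI}
If $\theta<1$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Here $w=1/p_j$. Let $m=\lfloor\alpha/2\rfloor+1$, so that $m\le j\le k$. Then $p_j\ge p_m$, and $\nu_{n,k}\le\nu_{\alpha+2m,m}$ by \eqref{mono}. It therefore suffices to show that
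\[
J(n,k):=\int_0^\infty\frac{\nu_{n,k}}{p_k-1}\,d\tau\le1
\]
for $n=4k-1$, $k\ge1$, and for $n=4k-2$, $k\ge2$. From \eqref{low} and $\tanh\pi\tau\le\pi\tau$,
\[
J(3,1)=\frac1\pi\int_0^\infty\frac{d\tau}{\tau^2+\frac14}=1,\qquad
J(6,2)\le\frac{9\pi}{32}\int_0^\infty\frac{d\tau}{\tau^2+\frac52}=\frac{9\pi^2}{32\sqrt{10}}<1 .
\]
Since $p_{k+1}-1\ge(p_k-1)(1+\tau^2/(k+\frac12)^2)$, the quotient of the integrands of $J(n+4,k+1)$ and $J(n,k)$ is at most
\[
\frac{\alpha+2}\alpha\cdot\frac{16k^2(k+\frac12)^2}{n^2(n+2)^2}\cdot
\frac{\big(\tau^2+\frac{(n-1)^2}4\big)\big(\tau^2+\frac{(n+1)^2}4\big)}{\big(\tau^2+(k+\frac12)^2\big)^2}.
\]
For $(n,k)=(3,1)$ this is at most $\frac{12}{25}\cdot\frac{16}9<1$. For $k\ge2$ we have $\frac{n-1}2\ge k+\frac12$, so the expression is largest at $\tau=0$. There it equals
\[
\frac{\alpha+2}\alpha\left(\frac{2k}{2k+1}\cdot\frac{n^2-1}{n(n+2)}\right)^2\le\frac k{k-1}\left(\frac{2k}{2k+1}\right)^4\le\frac k{k-1}\cdot\frac k{k+2}\le1 .
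\]
The lemma follows by induction on $k$.
\end{proof}

\subsection{Case II: $n\ge2k+2j$}
The function $w$ depends only on $\alpha$, $j$ and $h$. By \eqref{mono} we may therefore assume that $k=j$, so that $n\ge4k$ and $\alpha=2k\theta$. Write $p=p_k$ and
\[
\kappa=\frac k4\left(\frac{\Gamma(k)\Gamma(\frac{n-1}2)}{\Gamma(k+\frac12)\Gamma(\frac n2)}\right)^2 .
\]

\begin{lemma}\label{dens}
For $n\ge4k$ we have $\kappa\le\frac{4k}{(4k-1)(2n-3)}$ and
\[
\nu_{n,k}(\tau)\le8\theta\kappa\,p^\theta\,\frac{\tau\tanh\pi\tau}{1+4\tau^2}\le\kappa\,\frac{d}{d\tau}p^\theta .
\]
\end{lemma}

\begin{proof}
For $a\ge1$, the quantity $\Gamma(a+\frac12)^2/((a-\frac14)\Gamma(a)^2)$ decreases under $a\mapsto a+1$ and tends to $1$. It is thus at least $1$. Taking $a=k$ and $a=\frac{n-1}2$ gives the bound for $\kappa$.

Let $\zeta(a)=\log(1+\tau^2/a^2)$, a decreasing convex function of $a>0$. The product formula for the gamma function gives
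\[
Z(a):=\log\frac{\Gamma(a)^2}{|\Gamma(a+i\tau)|^2}=\sum_{l\ge0}\zeta(a+l).
\]
By convexity, $\zeta(a)-\zeta(a+\frac12)\le\frac12(\zeta(a-\frac12)-\zeta(a+\frac12))$. Summing, we find
\[
Z(a)-Z(a+\tfrac12)\le\tfrac12\zeta(a-\tfrac12)\le\tfrac12\zeta(k),\qquad a\ge k+\tfrac12 .
\]
It takes $\alpha-2$ such half steps to go from $k+\frac12$ to $\frac{n-1}2$. With $y=1+\tau^2/k^2$, this yields
\[
\nu_{n,k}(\tau)\le8\theta\kappa\,y^{k\theta-1}\tau\tanh\pi\tau .
\]
Now $p\ge(1+4\tau^2)y^{k-1}$, $y\le1+4\tau^2$ and $\theta\ge1$. Hence
\[
y^{k\theta}\le p^\theta\left(\frac y{1+4\tau^2}\right)^\theta\le\frac{p^\theta y}{1+4\tau^2},
\]
which proves the first bound for $\nu_{n,k}$. The second follows from $p'/p\ge8\tau/(1+4\tau^2)$.
\end{proof}

\begin{lemma}\label{caseII}
If $\theta\ge1$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Write $J=J_1+J_2$, where $J_1=\int w\,\nu_{n,k}\,d\tau$ and $J_2=\int\frac{w^2}{1-w}\nu_{n,k}\,d\tau$. We have $w\le p^{-\theta}$ and $p^\theta-1\ge4\theta\tau^2$, so Lemma \ref{dens} gives
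\begin{equation}\label{J2}
J_2\le\int_0^\infty\frac{\nu_{n,k}\,d\tau}{p^\theta(p^\theta-1)}\le2\pi\kappa\int_0^\infty\frac{d\tau}{1+4\tau^2}=\frac{\pi^2}2\kappa<5\kappa .
\end{equation}
Let $t_0$ be the zero of $\ell$. If $\theta>1$, then $t_0=\frac{\theta-1}\theta h$ and
\begin{equation}\label{J1a}
J_1\le\kappa\,\theta h^{\theta-1}\int_0^{1/t_0}\left(\frac1p-t_0\right)\theta p^{\theta-1}dp=\kappa\left(\frac\theta{\theta-1}\right)^\theta .
\end{equation}
The last factor is decreasing in $\theta$. If $\theta=1$, put $L=1+\log(1/h)\ge1$. Then $\Phi_1'(h)=(L+1)/L^2$ and $t_0=h/(L+1)$. Since $\log(1/t_0)\le2L-1$,
\begin{equation}\label{J1b}
J_1\le\kappa\,\frac{L+1}{L^2}\int_1^{1/t_0}\frac{dp}p\le\kappa\left(2+\frac1L-\frac1{L^2}\right)\le\frac94\kappa .
\end{equation}

\emph{(a) $k\ge2$.} If $n=4k$, then $\kappa\le\frac8{91}$ and $J\le\frac{29}4\kappa<1$. If $n\ge4k+1$, then $\kappa\le\frac8{7(8k-1)}$ and $\theta\ge1+\frac1{2k}$. As $(2k+1)^{1/(2k)}\le5^{1/4}<\frac32$, we get
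\[
J\le\kappa\left(\tfrac32(2k+1)+5\right)\le\frac{24k+52}{56k-7}<1 .
\]

In the remaining cases $k=1$ and $p=1+4\tau^2$.

\emph{(b) $n\ge7$.} We have $\kappa=\frac{256}{225\pi^2}$ for $n=7$ and $\kappa\le\frac4{39}$ for $n\ge8$, so $\kappa<0.116$. Also $\theta\ge\frac52$ and $(\frac53)^{5/2}<3.6$. Thus $J<0.116\cdot8.6<1$.

\emph{(c) $n=6$.} Here $\theta=2$ and $\kappa=\frac9{64}$, so $J_1\le\frac9{16}$ by \eqref{J1a}. By \eqref{low} and the first inequality in \eqref{J2},
\[
J_2\le\frac\pi{16}\int_0^\infty\frac{p+8}{(p+1)p^2}d\tau\le\frac{9\pi}{32}\int_0^\infty\frac{d\tau}{p^2}=\frac{9\pi^2}{256}<\frac7{16}.
\]

\emph{(d) $n=4$.} Here $\theta=1$ and $\kappa=\frac14$, so $J_1\le\frac9{16}$ by \eqref{J1b}. Since $p(1+\log p)\ge2p-1$, we have $w\le(1+8\tau^2)^{-1}$. Hence
\[
J_2\le\frac\pi4\int_0^\infty\frac{d\tau}{1+8\tau^2}=\frac{\pi^2}{16\sqrt2}<\frac7{16}.
\]

\emph{(e) $n=5$.} Put $z=\sqrt{h/3}$, so that $w=\frac{3\sqrt3}2z\,(p^{-1}-z^2)_+$. From $w\le1/p$ and \eqref{low} we get $\frac{\nu_{5,1}}{1-w}\le\frac4{3\pi}(p+3)$. With $r=2\tau$,
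\begin{align*}
J&\le\frac{\sqrt3\,z}\pi\int_0^{\sqrt{1-z^2}/z}\left(\frac1{1+r^2}-z^2\right)(r^2+4)\,dr\\
&=\frac{\sqrt3}\pi\left[\frac23(1-z^2)^{3/2}+3z\left(\arccos z-z\sqrt{1-z^2}\right)\right].
\end{align*}
The function $\arccos z-z\sqrt{1-z^2}$ is convex on $[0,1]$, so it is at most $\frac\pi2(1-z)$. The bracket is therefore at most
\[
\frac23(1-z^2)+5z(1-z)\le\frac23+\frac{75}{68}<1.8<\frac\pi{\sqrt3}.\qedhere
\]
\end{proof}

\textbf{Proof of Theorem \ref{main}.}
Let $E(u)=\langle P_kv,v\rangle=1$ and choose
\[
h=\langle p_j(D)^{-1}P_kv,v\rangle\in(0,1].
\]
Define $w$ by \eqref{w}. Since $\ell$ is affine and $h\ge\cH_j(u)$ by Lemma \ref{comp},
\[
\langle w(D)P_kv,v\rangle\ge\langle\ell(p_j(D)^{-1})P_kv,v\rangle=\ell(h)=\Phi_\theta(h)\ge\Phi_\theta(\cH_j(u)).
\]
Thus $Q_w(v)\le1-\Phi_\theta(\cH_j(u))$. By Lemmas \ref{caseI} and \ref{caseII}, $w$ satisfies condition (2) of Theorem \ref{crit}. Statements (1) and (3) of that theorem give \eqref{mainineq} and \eqref{major}. \qed

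\section{Asymptotics of the least Sobolev deficit: Proofs of Theorem \ref{opt} and Corollary \ref{lin}}

Put $h_\varepsilon=\cH_j(\chi U_\varepsilon)/A_0$ and $M=\gamma^2R(0)/A_0$.

\begin{lemma}\label{heps}
Let $\theta\ge1$. As $\varepsilon\to0$, we have $h_\varepsilon\to0$, $\varepsilon^\alpha=o(h_\varepsilon)$ and $c^*\Phi_\theta(h_\varepsilon)\sim M\varepsilon^\alpha$.
\end{lemma}

\begin{proof}
For each fixed small $r>0$,
\[
\cH_j(\chi U_\varepsilon)=\Lambda_j(1+O(r))\,\varepsilon^{2j}\int_{|x|<r/\varepsilon}|\nabla^{k-j}U|^2dx+O_r(\varepsilon^\alpha).
\]
If $\theta>1$, then $A_j<\infty$ and $h_\varepsilon\sim\Lambda_jA_j\varepsilon^{2j}/A_0$. The lemma then follows from \eqref{R0}.

Let $\theta=1$. Then $\nabla^{k-j}U=\nabla^{k-j}|x|^{-\alpha}+O(|x|^{-\frac n2-2})$ at infinity, and the first term is homogeneous of degree $-\frac n2$. So there is a constant $\beta$ such that, as $t\to\infty$, both
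\[
\int_{|x|<t}|\nabla^{k-j}U|^2dx\qquad\text{and}\qquad\int_{\R^n}\left|\nabla^{k-j}\big(U-t^{-\alpha}U(\cdot/t)\big)\right|^2dx
\]
equal $\beta\log t+O(1)$. The function $\widehat F(\xi)=\int Fe^{-ix\cdot\xi}dx$ is Lipschitz and rapidly decreasing, and $\widehat F(0)=\gamma$. By Plancherel's theorem, the second integral is
\[
\frac1{(2\pi)^n}\int_{\R^n}|\widehat F(\xi)-\widehat F(t\xi)|^2\frac{d\xi}{|\xi|^n}=c_n\gamma^2\log t+O(1).
\]
Hence $\beta=c_n\gamma^2$, and
\[
h_\varepsilon\sim\frac{\Lambda_jc_n\gamma^2}{A_0}\varepsilon^\alpha\log\frac1\varepsilon,\qquad
\Phi_1(h_\varepsilon)\sim\frac{\Lambda_jc_n\gamma^2}{\alpha A_0}\varepsilon^\alpha .
\]
Again \eqref{R0} gives the result.
\end{proof}

\begin{lemma}\label{upper}
If $\theta\ge1$, then $\limsup_{h\to0}\Psi(h)/\Phi_\theta(h)\le c^*$.
\end{lemma}

\begin{proof}
Let $u_\varepsilon=x_1^{k-\frac n2}P_k^{-1}g_\varepsilon\in X$. By Lemmas \ref{green} and \ref{test}, $u_\varepsilon\ge0$ and
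\[
E(u_\varepsilon)=\int u_\varepsilon f_\varepsilon\,dx=A_0\big(1-(M+o(1))\varepsilon^\alpha\big).
\]
H\"older's inequality gives $E(u_\varepsilon)^2\le SA_0\|u_\varepsilon\|_q^2$, so that
\[
1-\frac{S\|u_\varepsilon\|_q^2}{E(u_\varepsilon)}\le(M+o(1))\varepsilon^\alpha\sim c^*\Phi_\theta(h_\varepsilon).
\]
Moreover, since $F_\varepsilon\ge f_\varepsilon$,
\[
E(u_\varepsilon-U_\varepsilon)=E(u_\varepsilon)-2\int u_\varepsilon F_\varepsilon\,dx+A_0\le A_0-E(u_\varepsilon)=O(\varepsilon^\alpha).
\]
By \eqref{chain} and Lemma \ref{test}, $\cH_j(u_\varepsilon-\chi U_\varepsilon)=O(\varepsilon^\alpha)=o(h_\varepsilon)$. Therefore $\cH_j(u_\varepsilon)/E(u_\varepsilon)\sim h_\varepsilon$.

Given $\eta>0$ and small $h$, choose a small $\varepsilon$ with $h_\varepsilon=(1+\eta)h$. Then $u_\varepsilon/E(u_\varepsilon)^{1/2}$ is admissible for $\Psi(h)$, and the upper limit is at most $(1+\eta)^\theta c^*$. Now let $\eta\to0$.
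\end{proof}

\begin{lemma}\label{lower}
If $\theta\ge1$, then $\liminf_{h\to0}\Psi(h)/\Phi_\theta(h)\ge c^*$.
\end{lemma}

\begin{proof}
Let $h\to0$ along a sequence. Choose $u\in X$ with $E(u)=1$, $\tilde h:=\cH_j(u)\ge h$ and
\[
\delta:=1-S\|u\|_q^2\le\Psi(h)+o(\Phi_\theta(h)).
\]
By Theorem \ref{main} and Lemma \ref{upper}, $\Phi_\theta(\tilde h)\le\delta=O(\Phi_\theta(h))$. Hence $\tilde h\to0$ and $\delta=o(\tilde h)$.

By \eqref{cfw} there are $c,a,\varepsilon$ with $E(u-c\,\varepsilon^{-\alpha/2}U(\frac{\cdot-a}\varepsilon))=O(\delta)$. After changing the sign of $u$ if necessary, $c\to A_0^{-1/2}$. Since $u=0$ on $\{x_1<0\}$, the Sobolev inequality gives
\[
\|U\|^2_{L^q(\{x_1<-a_1/\varepsilon\})}=O(\delta).
\]
Thus $a_1/\varepsilon\to+\infty$ and $(\varepsilon/a_1)^\alpha=O(\delta)$. The quantities $E$, $\cH_j$ and $\|\cdot\|_q$ are invariant under normalized dilations and under translations parallel to the boundary. So we may assume that $a=e_1$ and $\varepsilon^\alpha=O(\delta)$. Then $\cH_j(u-c\chi U_\varepsilon)=O(\delta)=o(\tilde h)$ by \eqref{chain} and Lemma \ref{test}. It follows that $\tilde h\sim h_\varepsilon$.

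By Lemma \ref{green}, the Cauchy-Schwarz inequality and density,
\[
\left(\int uf\,dx\right)^2\le\cI(|f|)-R[\,|g|\,],\qquad f\in L^{q'}(\R^n_+).
\]
Take $f=|u|^{q-2}u/\|u\|_q^{q-1}$, for which $\|f\|_{q'}=1$. We obtain
\[
\delta\ge S\,R[\,|g|\,]=S\iint\frac{R(\rho(x,y))}{(x_1y_1)^{\alpha/2}}|f(x)||f(y)|\,dxdy .
\]
The functions $\varepsilon^{\alpha/2}u(e_1+\varepsilon\,\cdot)$ converge to $A_0^{-1/2}U$ in $L^q(\R^n)$. Hence the functions $\varepsilon^{\frac n2+k}f(e_1+\varepsilon\,\cdot)$ converge to $F/\|F\|_{q'}$ in $L^{q'}(\R^n)$. Restrict the last integral to $|x-e_1|,|y-e_1|<t\varepsilon$, pass to the limit, and then let $t\to\infty$. By \eqref{bubble},
\[
\liminf\frac\delta{\varepsilon^\alpha}\ge\frac{S\,R(0)\gamma^2}{\|F\|_{q'}^2}=M .
\]
Lemma \ref{heps} now gives $\delta\ge(c^*+o(1))\Phi_\theta(\tilde h)\ge(c^*+o(1))\Phi_\theta(h)$.
\end{proof}

\textbf{Proof of Theorem \ref{opt}.}
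The bound $\Psi\ge\Phi_\theta$ is Theorem \ref{main}, and the limit is given by Lemmas \ref{upper} and \ref{lower}. It remains to show that $\Psi(h)\le h$.

Let $h<t<1$. Since $\sup\cH_j/E=1$, there is $u_1\in C_0^\infty(\R^n_+)$ with $E(u_1)=1$ and $\cH_j(u_1)\ge t$. For small $\varepsilon$, a multiple $u_2$ of $\chi U_\varepsilon$ satisfies $E(u_2)=1$ and $S\|u_2\|_q^2\ge t$. After translating $u_1$ parallel to the boundary, the two supports are disjoint. The function $\sqrt{h/t}\,u_1+\sqrt{1-h/t}\,u_2$ then shows that $\Psi(h)\le1-t+h$. Now let $t\to1$. \qed

\medskip

\textbf{Proof of Corollary \ref{lin}.}
If the two conditions hold, the inequality is a convex combination of \eqref{sob} and the cases $\theta<1$ of \eqref{mainineq}. Conversely, suppose that the inequality holds. Then $\sum_j\lambda_j/\Lambda_j\le1$ by \eqref{chain} and $\sup\cH_k/E=1$. Moreover, for each $j$ we have $\Psi(h)\ge\lambda_jh/\Lambda_j$. If $n\ge2k+2j$, then $\Psi(h)=o(h)$ by Theorem \ref{opt}, and so $\lambda_j=0$. \qed

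\end{document}
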